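\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vcentermath]{youngtab}

\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{propIntro}[thmIntro]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\Pt}{P}
\DeclareMathOperator{\row}{row}

\title{Insertion tableaux and box-ball systems\\ without Greene's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation $w$ determines two tableaux: its Robinson--Schensted insertion tableau, and the soliton decomposition of the box-ball system started at $w$. Drucker, Garcia, Gunawan, Rumbolt, and Silver showed that the two agree as soon as they have the same shape, or as soon as the second is standard. Their proof depends on Greene's theorem and on a conservation law of Fukuda. We give a short proof from the definitions. Greene's theorem is replaced by the observation that inserting an increasing word lowers each entry of a tableau by at most one row, and the conservation law is read off directly from the jumps of the balls. The proof also shows that no ball lies in a lower row of the insertion tableau than of the soliton decomposition.
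\end{abstract}

\section{Introduction}

A state of a \emph{box-ball system (BBS)} places balls labeled $1,\dots,n$ in distinct boxes of a strip, whose boxes are numbered $1,2,3,\dots$ from left to right. In a \emph{BBS move}, the balls $1,2,\dots,n$ jump one after another, each landing in the first box to its right that is empty at that moment. The system is due to Takahashi~\cite{Tak93}, following the unlabeled version of Takahashi and Satsuma~\cite{TS90}. To start it at a permutation $w\in S_n$, we put $w_1,\dots,w_n$ in the first $n$ boxes. With $e$ marking an empty box, $w=25143$ evolves as follows.
\[
\begin{array}{c|ccccccccccc}
t=0&2&5&1&4&3&e&e&e&e&e&e\\
t=1&e&e&2&5&4&1&3&e&e&e&e\\
t=2&e&e&e&e&5&2&4&1&3&e&e\\
t=3&e&e&e&e&e&5&e&2&4&1&3
\end{array}
\]

Eventually the system is in a \emph{steady state}: its maximal increasing blocks of adjacent balls, now called \emph{solitons}, survive all later moves, and their lengths weakly increase from left to right. The \emph{soliton decomposition} $\SD(w)$ is the array whose $i$-th row from the top is the $i$-th soliton from the right. Its rows are increasing, and it is \emph{standard} if its columns are increasing too.

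Robinson--Schensted (RS) insertion~\cite{Sch61} attaches to $w$ another array, the \emph{insertion tableau} $\Pt(w)$, which is always standard. The two arrays may or may not agree:
\[
\SD(25143)=\young(13,24,5)=\Pt(25143),
\qquad
\SD(2143)=\young(13,4,2)\neq\young(13,24)=\Pt(2143).
\]
We write $\sh T$ for the \emph{shape} of an array $T$, the list of its row lengths.

\subsection{Equality of the two tableaux}

The purpose of this paper is to simplify the proof of the main theorem of Drucker, Garcia, Gunawan, Rumbolt, and Silver~\cite{DGGRS23}.

\begin{thmIntro}[Theorem~\ref{thm:main}]\label{thmintro:main}
For every permutation $w$, each of these conditions implies the other two:
\begin{enumerate}
\item $\SD(w)=\Pt(w)$;
\item $\SD(w)$ is standard;
\item $\sh\SD(w)=\sh\Pt(w)$.
\end{enumerate}
\end{thmIntro}

The proof in~\cite[Section~4]{DGGRS23}, the only earlier one known to us, rests on two theorems. Fukuda's theorem~\cite[Theorem~3.1]{Fuk04} says that BBS moves do not change the insertion tableau. Greene's theorem~\cite{Gre74} expresses $\sh\Pt(w)$ through unions of increasing subsequences; it enters in a lemma of Grinberg, which gives the implication from (3) to (2).

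\subsection{Rows of individual balls}

We compare the two tableaux one ball at a time. Let $\row_T(x)$ be the index of the row of $T$ containing $x$, counted from the top.

\begin{propIntro}[Proposition~\ref{prop:rows}]\label{propintro:rows}
For every permutation $w$ and every ball $x$, we have $\row_{\Pt(w)}(x)\le\row_{\SD(w)}(x)$.
\end{propIntro}

If the shapes agree, the two sides have the same sum over $x$, so equality holds for each ball. This leads straight from (3) to (1), with no need for Greene's theorem or Grinberg's lemma. Proposition~\ref{propintro:rows} comes from a form of the classical row bumping lemma~\cite[Section~1.1]{Ful97}; what is new, to our knowledge, is its use here. For the top row more is known: Cofie, Fugikawa, Gunawan, Stewart, and Zeng~\cite{CFGSZ26} proved that $\SD(w)$ and $\Pt(w)$ have the same first row.

We also prove Fukuda's theorem. The idea, to turn a BBS move into Knuth moves by sweeping from left to right, is Fukuda's, and it builds on the carrier of Takahashi and Matsukidaira~\cite{TM97}. In~\cite{Fuk04}, and in the account in~\cite[Section~2.3]{KT22}, empty boxes are treated as letters. One defines a carrier algorithm, needs a separate result that it reproduces the BBS move, and finally removes the extra letters. We define the carrier to be the set of balls whose jumps pass a given point, and these three steps reduce to asking which ball lands in a given box.

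Section~\ref{sec:insertion} collects two elementary facts about row insertion. Section~\ref{sec:conservation} proves the conservation law, and Section~\ref{sec:main} proves Proposition~\ref{propintro:rows} and Theorem~\ref{thmintro:main}. The only result we quote in a proof is that Knuth moves preserve the insertion tableau, and its standard verification is given in Appendix~\ref{app:knuth}. As in~\cite{DGGRS23}, the existence of a steady state is taken as part of the definition of $\SD(w)$.

\section{Row insertion and Knuth moves}\label{sec:insertion}

A \emph{word} is a finite sequence of distinct positive integers. To insert a letter $x$ into an increasing row, put $x$ in the place of the smallest entry larger than $x$, which is said to be \emph{bumped}; if there is no such entry, append $x$. To insert $x$ into a tableau, insert it into the first row, insert the bumped letter (if any) into the second row, and so on, regarding the rows below the tableau as empty. A word is inserted letter by letter from the left, and $\Pt(w)$ is the result of inserting $w$ into the empty tableau.

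\begin{lemma}\label{lem:one row}
When an increasing word is inserted into a tableau, its letters end in the first row, and each old entry moves down by at most one row.
\end{lemma}

\begin{proof}
Suppose a row receives letters in increasing order. A letter can only bump a larger one, so none of the received letters is bumped from this row. Each is therefore placed to the right of the one before, and the old entries that get bumped leave from left to right. Hence the next row also receives letters in increasing order. By induction, every row keeps all the letters it receives.
\end{proof}

\begin{definition}
A \emph{Knuth move} changes three consecutive letters of a word by one of the rules
\[
K_1\colon\ yzx\leftrightarrow yxz,
\qquad
K_2\colon\ xzy\leftrightarrow zxy,
\qquad\text{where } x<y<z.
\]
\end{definition}

\begin{lemma}[Knuth~\cite{Knu70}]\label{lem:knuth}
Two words that differ by a Knuth move have the same insertion tableau.
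\end{lemma}

\section{A BBS move preserves the insertion tableau}\label{sec:conservation}

The \emph{word of a state} lists its balls from left to right, ignoring empty boxes.

\begin{theorem}[{Fukuda~\cite[Theorem~3.1]{Fuk04}}]\label{thm:conservation}
The words of the states before and after a BBS move have the same insertion tableau.
\end{theorem}

\begin{proof}
For $c\ge0$, form the word $W_c=L_cA_cR_c$, where
\begin{itemize}
\item $L_c$ lists the balls that land in boxes $\le c$, in their order after the move;
\item $A_c$ lists the balls that jump from a box $\le c$ to a box $>c$, in increasing order;
\item $R_c$ lists the balls that start in boxes $>c$, in their order before the move.
\end{itemize}
Then $W_0$ is the word before the move, and $W_c$ is the word after it when $c$ is large. By Lemma~\ref{lem:knuth}, it is enough to get from $W_{c-1}$ to $W_c$ by Knuth moves.

The balls whose jumps reach box $c$ are those of $A_{c-1}$. They arrive in increasing order, and the first to find the box empty lands there.

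If box $c$ starts empty, the first letter of $A_{c-1}$, if there is one, becomes the last letter of $L_c$. Thus $W_c=W_{c-1}$.

Otherwise box $c$ starts with a ball $x$, the first letter of $R_{c-1}$, and only balls larger than $x$ arrive after $x$ has left. If $A_{c-1}$ contains no such ball, then $A_c=A_{c-1}x$, and again $W_c=W_{c-1}$. In the remaining case, write $A_{c-1}=a_1\cdots a_p\,b_0\cdots b_q$, where the $a_i$ are smaller than $x$ and the $b_j$ are larger. Then $b_0$ lands in box $c$, so $W_c$ arises from $W_{c-1}$ by the replacement
\[
a_1\cdots a_p\;b_0\,b_1\cdots b_q\;x
\quad\longmapsto\quad
b_0\;a_1\cdots a_p\;x\,b_1\cdots b_q .
\]
To carry it out, move $x$ to the left past $b_q,\dots,b_1$ by the $K_1$ moves $b_{j-1}b_jx\mapsto b_{j-1}xb_j$. Then move $b_0$ to the left past $a_p,\dots,a_1$ by the $K_2$ moves $a_ib_0a_{i+1}\mapsto b_0a_ia_{i+1}$, where $a_{p+1}=x$.
\end{proof}

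\begin{example}
For the first move of $w=25143$, the words in the proof are these.
\[
\begin{array}{c|cccccccc}
c&0&1&2&3&4&5&6&7\\ \hline
L_c&&&&2&25&254&2541&25413\\
A_c&&2&25&15&14&13&3&\\
R_c&25143&5143&143&43&3&&&
\end{array}
\]
\end{example}

\section{Comparing the soliton decomposition with the insertion tableau}\label{sec:main}

Fix a permutation $w$, and let $s_1,\dots,s_m$ be the rows of $\SD(w)$ from top to bottom. The word of a steady state is $s_m\cdots s_1$, so Theorem~\ref{thm:conservation} gives
\begin{equation}\label{eq:solitons}
\Pt(w)=\Pt(s_m\cdots s_2s_1).
\end{equation}
In other words, we can build $\Pt(w)$ by inserting the solitons one at a time, from left to right.

\begin{proposition}\label{prop:rows}
Every ball $x$ satisfies $\row_{\Pt(w)}(x)\le\row_{\SD(w)}(x)$.
\end{proposition}

\begin{proof}
Let $x$ belong to $s_i$. By Lemma~\ref{lem:one row}, it is in the first row once $s_i$ has been inserted, and each of the $i-1$ remaining solitons lowers it by at most one row.
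\end{proof}

\begin{theorem}[\cite{DGGRS23}]\label{thm:main}
For every permutation $w$, each of these conditions implies the other two:
\begin{enumerate}
\item $\SD(w)=\Pt(w)$;
\item $\SD(w)$ is standard;
\item $\sh\SD(w)=\sh\Pt(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) gives (3) trivially, and it gives (2) because $\Pt(w)$ is standard.

Assume (3). The sum $\sum_x\row_T(x)$ depends only on the shape of $T$, so all the inequalities of Proposition~\ref{prop:rows} are equalities. Corresponding rows of $\SD(w)$ and $\Pt(w)$ therefore have the same entries. Since the rows are increasing, (1) follows.

Assume (2), and let $s_{m+1}$ be empty. Insert the word $s_i$ into the row $s_{i+1}$. By induction on $j$, the $j$-th letter of $s_i$ takes position $j$: the earlier positions hold the earlier, smaller letters of $s_i$, while position $j$ is vacant or holds the $j$-th letter of $s_{i+1}$, which is larger by (2). So the row becomes $s_i$, and the whole word $s_{i+1}$ is bumped. Applying this to successive rows, we see that inserting $s_i$ into the tableau with rows $s_{i+1},\dots,s_m$ yields the tableau with rows $s_i,\dots,s_m$. Taking $i=m,\dots,1$ in~\eqref{eq:solitons}, we obtain (1).
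\end{proof}

The last paragraph is the textbook fact that a standard tableau is the insertion tableau of its row reading word, which plays the same role in~\cite{DGGRS23}.

\begin{example}
The solitons of $25143$ are $5$, $24$, $13$, and those of $2143$ are $2$, $4$, $13$. Inserting them in turn gives
\[
\young(5)\ \to\ \young(24,5)\ \to\ \young(13,24,5)
\qquad\text{and}\qquad
\young(2)\ \to\ \young(24)\ \to\ \young(13,24).
\]
On the left, every entry moves down at every step, and the result is the soliton decomposition. On the right, the ball $2$ stays in its row when $4$ is inserted. It cannot make up the lost step, so the shapes differ.
\end{example}

Proposition~\ref{prop:rows} also refines the dominance inequality of~\cite[Section~2.2]{DGGRS23}, which is derived there from Greene's theorem and its localized version~\cite{LLPS24}.

\begin{corollary}
For each $k$, all entries of the first $k$ rows of $\SD(w)$ lie in the first $k$ rows of $\Pt(w)$. In particular, $\sh\Pt(w)$ dominates $\sh\SD(w)$.
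\end{corollary}

\begin{proof}
The first assertion restates Proposition~\ref{prop:rows}, and the second follows by counting entries.
\end{proof}

\begin{remark}
We never used that the balls start in consecutive boxes. The results of this section hold for the soliton decomposition of any initial state, with $\Pt(w)$ the insertion tableau of its word.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:knuth}}\label{app:knuth}

For completeness we recall the classical argument; see~\cite{Knu70}. Inserting a nonempty word into a single empty row produces the first row of its insertion tableau. The other rows form the insertion tableau of the word of bumped letters, which is shorter. By induction on length, it suffices to check that the two sides of a Knuth move, when inserted into the same row, leave the same row and bump words that are equal or differ by a Knuth move.

Extend the row by three auxiliary letters larger than all others, so that each of the three insertions bumps something. We show that the bumped triples differ by a Knuth move. This is enough: if the triples contain an auxiliary letter, then their largest letter is auxiliary, and erasing it makes them equal. Let $x<y<z$.

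For $yxz$ and $yzx$, let $y$ bump $y'$. Then $x$ bumps an entry $x'\le y$ and $z$ bumps an entry $z'$ to the right of $y$, with the same effect in either order. The bumped words are $y'x'z'$ and $y'z'x'$, where $x'<y'<z'$.

For $xzy$ and $zxy$, let $x'$ and $z'$ be the smallest entries of the row larger than $x$ and $z$, respectively. If $x'\ne z'$, then $x'<z$, and $x$ and $z$ replace $x'$ and $z'$ in either order. Next $y$ bumps an entry $y'$ with $x'<y'\le z<z'$, and the bumped words are $x'z'y'$ and $z'x'y'$. If $x'=z'=a$, let $b$ be the entry following $a$. Both words then replace $ab$ by $xy$, and they bump $abz$ and $azb$, where $z<a<b$. \qed

\end{document}
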